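\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{notation*}{Notation}

\newcommand{\Aut}{\mathop{\mathrm{Aut}}}
\newcommand{\Cent}{\mathbf{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}
\title[The order of a cubic arc-transitive $k$-circulant]{An elementary bound on the order of a cubic arc-transitive $k$-circulant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the classification of finite simple groups, Giudici, Kov\'acs, Li and Verret proved that a cubic arc-transitive $k$-circulant has at most $6k^2$ vertices whenever $k$ is squarefree and coprime to $6$. We give a short proof that needs only Tutte's theorem on cubic graphs and elementary group theory. We also show that, for every odd $k$, there are only finitely many cubic arc-transitive $k$-circulants.
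\end{abstract}
\maketitle

\section{Introduction}
Throughout, groups are finite, and graphs are finite, connected and without loops or multiple edges. A group of permutations is \emph{semiregular} if all its point-stabilisers are trivial. A \emph{$k$-circulant} is a graph admitting a semiregular cyclic group of automorphisms with exactly $k$ vertex-orbits. We are concerned with $k$-circulants that are \emph{cubic} (regular of valency $3$) and \emph{arc-transitive} (any ordered pair of adjacent vertices can be mapped to any other by an automorphism).

These graphs have been determined for small $k$; see~\cite{Tri} for $k=3$ and~\cite{Penta} for $k\in\{4,5\}$, as well as~\cite{PT1,PT2} for related work on vertex-transitive graphs. Giudici, Kov\'acs, Li and Verret~\cite{GKLV} asked for which $k$ there are infinitely many of them. They constructed an infinite family for each even $k$. For each odd $k$, they found an example of order $6k^2$ and conjectured that there is no larger one. Their main theorem is the following case of that conjecture.

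\begin{theorem}[{\cite[Theorem~1.3]{GKLV}}]\label{theorem:main}
Let $k$ be a positive integer that is squarefree and coprime to $6$. Every cubic arc-transitive $k$-circulant has at most $6k^2$ vertices.
\end{theorem}

The proof in~\cite{GKLV}, which is the only one we know of, treats soluble and insoluble groups separately. The first case uses results on covers of $\mathrm{K}_{3,3}$ and on groups with metacyclic Sylow subgroups. The second runs through the classification of finite simple groups and uses information on subgroups, extensions and Schur multipliers.

Our purpose is to give an elementary proof. It rests on Tutte's theorem and two textbook facts about transfer, all stated in Section~\ref{sec:prelim}. Let $C$ be the semiregular cyclic group. If a non-identity element of $C$ centralises a vertex-transitive group generated by involutions, then transfer quickly leads to the bound. If there is no such element, then the bound follows from the action of $C$ on the conjugates of its involution, and here we need only that $k$ is odd.

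Three ideas are borrowed. The fact that the involution of $C$ reverses an edge, and its use in showing that certain centralisers are vertex-transitive, come from~\cite[Lemmas~4.3, 4.4 and~5.4]{GKLV}. Bounding $|C|$ through its intersections with its conjugates is suggested by Lucchini's theorem~\cite{Lucchini} that a proper core-free cyclic subgroup has order less than its index. Lemma~\ref{lemma:transfer} is standard when the Sylow subgroup is abelian, and otherwise is a case of a theorem of Huppert on metacyclic Sylow subgroups (see~\cite[Kapitel~IV]{Huppert}). We prove everything we need from these sources.

A few more lines give a weaker bound for all odd $k$, which we have not found in the literature.

\begin{proposition}\label{prop:odd}
For every odd positive integer $k$, a cubic arc-transitive $k$-circulant has at most $(48k)^3$ vertices.
\end{proposition}

Together with~\cite[Proposition~1.2]{GKLV}, this answers~\cite[Question~1.1]{GKLV}: there are infinitely many cubic arc-transitive $k$-circulants exactly when $k$ is even. We do not prove the conjectured bound $6k^2$ for all odd $k$.

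\section{Preliminaries to the proof of Theorem~\ref{theorem:main}}\label{sec:prelim}
Groups act on the right. We write $G_v$ for the stabiliser of $v$ in $G$, and $\Cent_G(x)$ for the centraliser of $x$ in $G$. An automorphism \emph{reverses} an edge if it interchanges its two ends. An \emph{$s$-arc} is a walk $(v_0,\ldots,v_s)$ with $v_{i-1}\neq v_{i+1}$ for $0<i<s$, and an \emph{arc} is a $1$-arc.

\begin{theorem}[Tutte~\cite{Tutte1,Tutte2}]\label{theorem:Tutte}
The automorphism group of a cubic arc-transitive graph acts regularly on the $s$-arcs for some $s$ with $1\leq s\leq 5$. In particular, a vertex-stabiliser has order dividing $48$, an arc-stabiliser is a $2$-group, and only the identity fixes a $5$-arc.
\end{theorem}

In the next two lemmas, $\Gamma$ is a cubic arc-transitive graph and all involutions belong to $G=\Aut(\Gamma)$.

\begin{lemma}\label{lemma:count}
Let $u$ and $w$ be distinct neighbours of a vertex $v$.
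\begin{enumerate}
\item For each neighbour $y\neq v$ of $u$, at most two involutions reverse $\{u,v\}$ and map $w$ to $y$. Hence at most four involutions reverse $\{u,v\}$.\label{count1}
\item If $a$ is an involution reversing $\{u,v\}$ and $A=\Cent_{G_v}(a)$, then $|A_w|\leq 2$ and $|A|\leq 4$.\label{count2}
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a neighbour $z\neq v$ of $w$. An involution $a$ reversing $\{u,v\}$ maps the $5$-arc $(z,w,v,u,w^a,z^a)$ to its reverse. By Theorem~\ref{theorem:Tutte}, $a$ is therefore determined by $w^a$ and $z^a$, which gives~\eqref{count1}. Every element of $A$ fixes $v$ and $u$. If it also fixes $w$ and $z$, then it fixes this $5$-arc and so is trivial. This gives~\eqref{count2}.
\end{proof}

\begin{lemma}\label{lemma:three}
Let $a$, $b$ and $d$ be distinct involutions, each reversing an edge at a vertex $v$, and suppose that these edges are not all the same.
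\begin{enumerate}
\item The group $H=\langle a,b,d\rangle$ is vertex-transitive.\label{three1}
\item If $a$ and $b$ reverse the same edge at $v$, then $d^a\neq d^b$.\label{three2}
\end{enumerate}
\end{lemma}
\begin{proof}
All vertices of the orbit $v^H$ have the same number of neighbours in $v^H$, and this number is $2$ or $3$. Suppose that it is $2$, so that $v^H$ induces a disjoint union of cycles. Two of our involutions then reverse the same edge at $v$. Their product fixes an arc of one of the cycles, hence all vertices of that cycle, hence a $5$-arc. This contradicts Theorem~\ref{theorem:Tutte}. The number is thus $3$, and~\eqref{three1} follows by connectedness.

In~\eqref{three2}, the element $ab\neq 1$ fixes $v$ and is inverted by $a$ and by $b$. If $d^a=d^b$, then $ab$ commutes with $d$, so $\langle ab\rangle$ is normal in $H$. By~\eqref{three1}, $ab$ then fixes every vertex, which is absurd.
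\end{proof}

We need two standard facts, both found in~\cite[Chapter~5]{Isaacs}. The first is due to Burnside: if $p$ is the least prime divisor of $|H|$ and the Sylow $p$-subgroups of $H$ are cyclic, then $H$ has a normal $p$-complement. For the second, let $P\leq H$ and let $\theta$ be a homomorphism from $P$ to an abelian group. The \emph{transfer} of $\theta$ is a homomorphism $V\colon H\to\theta(P)$ satisfying
\begin{equation}\label{eq:transfer}
V(x)=\prod_i\theta(t_ix^{m_i}t_i^{-1}),
\end{equation}
where the $m_i$ are the lengths of the cycles of $x$ on the right cosets of $P$, and $Pt_i$ lies in the $i$th cycle. Note that $\sum_i m_i=|H:P|$.

\begin{lemma}\label{lemma:transfer}
Let $p$ be an odd prime and let $X\neq 1$ be a cyclic $p$-subgroup of a group $H$ such that $p^2$ does not divide $|H:X|$. If the subgroup of order $p$ of $X$ is central in $H$, then $H$ has a normal subgroup of index $p$.
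\end{lemma}
\begin{proof}
Let $X=\langle x\rangle$, let $q=|X|/p$ and let $P$ be a Sylow $p$-subgroup of $H$ containing $X$. We claim that $\theta\colon g\mapsto g^q$ is an endomorphism of $P$ with abelian image. This is clear if $P$ is abelian. Otherwise, $|P:X|=p$, $p$ divides $q$, and an element of $P\setminus X$ induces an automorphism of $X$ of order $p$. Such an automorphism has the form $x\mapsto x^{1+iq}$, so $P'=\langle x^q\rangle$ is central of order $p$. For $g,h\in P$, we thus have $g^q\in X$ and
$$(gh)^q=g^qh^q[h,g]^{q(q-1)/2}=g^qh^q,$$
as claimed. Since $x^q$ is central in $H$, \eqref{eq:transfer} gives $V(x)=x^{q|H:P|}\neq 1$. Hence $H$ has a non-trivial abelian $p$-group as a quotient.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}
We work in the following setting, imposing further conditions on $k$ only where they are needed.

\begin{hypothesis}\label{hyp}
The graph $\Gamma$ is cubic and arc-transitive, $G=\Aut(\Gamma)$, and $C$ is a semiregular cyclic subgroup of $G$ of order $n$ with an odd number $k$ of vertex-orbits.
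\end{hypothesis}

As $\Gamma$ has $nk$ vertices, the inequality to be proved is $n\leq 6k$.

The group $C$ has $3k$ orbits on arcs. Reversal of arcs permutes these orbits and, since $3k$ is odd, it fixes one of them. Some $c\in C$ therefore reverses an edge $\{u,v\}$. By semiregularity, $c^2=1$, so $c$ is the unique involution of $C$.

\begin{notation*}
We fix $c$, $u$ and $v$ as above, and write $C_p$ for the Sylow $p$-subgroup of $C$. A \emph{rotation} is an element of $G_v$ inducing a $3$-cycle on the neighbours of $v$. A non-identity element of $C$ is \emph{special} if it centralises a vertex-transitive subgroup of $G$ that is generated by involutions.
\end{notation*}

Note that $|G:C|=k|G_v|$ divides $48k$, and that at least a third of the elements of $G_v$ are rotations.

\begin{lemma}\label{lemma:rotation}
Assume Hypothesis~\ref{hyp} and let $g$ be a rotation. Then $\langle c,c^g,c^{g^2}\rangle$ is vertex-transitive and is centralised by $C\cap C^g$. In particular, every non-identity element of $C\cap C^g$ is special.
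\end{lemma}
\begin{proof}
The three involutions reverse the three edges at $v$, so transitivity follows from Lemma~\ref{lemma:three}\eqref{three1}. Let $D=C\cap C^g$. The subgroups $D$ and $D^g$ of the cyclic group $C^g$ have the same order, so $D^g=D$. As $D$ centralises $c$, it also centralises $c^g$ and $c^{g^2}$.
\end{proof}

\subsection{$C$ has a special element}
In this case, $C$ has a special element of prime order. We begin with the prime $2$.

\begin{lemma}\label{lemma:two}
Assume Hypothesis~\ref{hyp}. If $c$ is special, then $n\leq 6k$.
\end{lemma}
\begin{proof}
Since $\Cent_G(c)$ is vertex-transitive, $c$ maps every vertex to a neighbour, and so do its conjugates. If $(x,y,z)$ is a $2$-arc and $a$ is a conjugate of $c$ reversing $\{x,y\}$, then $z^a$ is a second common neighbour of $x$ and $z$. A vertex at distance $i\geq 2$ from $v$ thus has at least two neighbours at distance $i-1$. Hence the numbers of vertices at distance $0,1,2,3,4$ from $v$ are at most $1,3,3,1,0$, and $nk\leq 8$.

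As $n$ is even, we are done unless $k=1$, $n=8$ and $\Gamma$ has diameter $3$. But the only cubic $1$-circulant of order $8$ is the Cayley graph of $\ZZ_8$ with connection set $\{\pm1,4\}$, which has diameter $2$.
\end{proof}

\begin{lemma}\label{lemma:oddprime}
Assume Hypothesis~\ref{hyp}, with $k$ squarefree and coprime to $6$. If $C$ has a special element $x$ of odd prime order $p$, then $p=3$ and $n\leq 6k$.
\end{lemma}
\begin{proof}
The group $H=\Cent_G(x)$ contains $C$ and a vertex-transitive group $L$ generated by involutions. Since $p^2$ does not divide $48k$, Lemma~\ref{lemma:transfer} with $X=C_p$ shows that $H$ has a normal subgroup $N$ of index $p$. Now $L\leq N$, so $N$ is vertex-transitive and $|H_v:N_v|=p$. As $|H_v|$ divides $48$, we get $p=3$. This proves the first assertion.

Let $g\in H_v$ have order $3$. It fixes no arc, so it is a rotation. It normalises the $2$-group $N_v$, which fixes a neighbour of $v$ and therefore fixes all three. By transitivity and connectedness, $N_v=1$. Thus $N=L$ and $|N|=nk$.

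Being generated by involutions, $N$ has no normal subgroup of index $3$. Since $3$ does not divide $k$, the index of $C_3\cap N$ in $N$ is not divisible by $9$. Lemma~\ref{lemma:transfer} now forces $C_3\cap N=1$, so $|C_3|=3$. Next, $C_2$ is a cyclic Sylow $2$-subgroup of $N$, so $N$ has a normal $2$-complement. The quotient is cyclic and generated by involutions, so $|C_2|=2$. By Burnside's theorem again, the $2$-complement has a normal $3$-complement $M$. This group has order $nk/6$ and is characteristic in $N$, hence normal of index $18$ in $H$.

Let $B$ be the subgroup of $C$ of order $n/6$. This order is coprime to $6$, so $M$ contains both $B$ and $B^g$. By the first assertion, $B$ has no special element of prime order, so $B\cap B^g=1$ by Lemma~\ref{lemma:rotation}. Therefore $(n/6)^2\leq |M|=nk/6$, that is, $n\leq 6k$.
\end{proof}

\subsection{$C$ has no special element}
The following result completes the proof of Theorem~\ref{theorem:main}.

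\begin{theorem}\label{theorem:nospecial}
Assume Hypothesis~\ref{hyp}. If $C$ has no special element, then $n\leq 6k$.
\end{theorem}
\begin{proof}
Suppose that $n>6k$. Let $\Delta$ be the conjugacy class of $c$ in $G$ and let $K=\Cent_G(c)$. Every edge is reversed by the same number $r$ of elements of $\Delta$, and $r\leq 4$ by Lemma~\ref{lemma:count}\eqref{count1}. Let $w_1$ and $w_2$ be the neighbours of $v$ other than $u$, let $R_i$ be the set of elements of $\Delta$ reversing $\{v,w_i\}$, and let $R=R_1\cup R_2$.

Consider the action of $C$ on $\Delta$ by conjugation. Since $C$ is abelian, all points of an orbit have the same stabiliser. For distinct $a,b\in R$, the group $\langle a,b,c\rangle$ is vertex-transitive by Lemma~\ref{lemma:three}\eqref{three1}. As there is no special element,
\begin{equation}\label{eq:disjoint}
\Cent_C(a)\cap\Cent_C(b)=1\quad\text{for all distinct } a,b\in R.
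\end{equation}

\smallskip
\noindent\emph{Step 1: $C$ has an orbit $\Sigma$ of length $n$ on $\Delta$.}

By Lemma~\ref{lemma:rotation}, $|CgC|=n^2$ for every rotation $g$. The number of double cosets of $C$ containing a rotation is thus at most $|G|/n^2=k|G_v|/n<|G_v|/6$. There are at least $|G_v|/3$ rotations, so three of them, say $g_1$, $g_2$ and $g_3$, lie in the same double coset. The elements $c^{g_i}$ of $R$ then lie in a single $C$-orbit $\Sigma$.

If they were all equal, then the $g_i$ would agree on $u$, and so would induce the same $3$-cycle on the neighbours of $v$. The $g_ig_1^{-1}$ would then be three elements of $K_v$ fixing $w_1$, contrary to Lemma~\ref{lemma:count}\eqref{count2}. Hence $\Sigma$ contains two distinct elements of $R$, and $|\Sigma|=n$ by~\eqref{eq:disjoint}.

\smallskip
\noindent\emph{Step 2: $\Sigma$ is the only orbit of length $n$, $|K:C|\leq 4$ and $r=4$.}

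The vertices that $c$ maps to a neighbour form a union of $C$-orbits, say $j$ of them. Counting the pairs $(a,y)$ with $a\in\Delta$ and $y$ a vertex adjacent to $y^a$ gives $jn|\Delta|=3rnk$. Therefore
$$6k<n\leq|\Delta|\leq j|\Delta|=3rk\leq 12k<2n.$$
It follows that $j=1$, that $r\geq 3$, and that there is no second orbit of length $n$. Since $j=1$, the group $K$ preserves $v^C$, so $|K:C|=|K_v|\leq 4$ by Lemma~\ref{lemma:count}\eqref{count2}. Finally, $3rk=|\Delta|=|G:K|$ divides $48k$, so $r=4$.

\smallskip
\noindent\emph{Step 3: at most one element of $R$ lies outside $\Sigma$.}

Conjugation by $c$ permutes the four elements of $\Delta$ reversing $\{u,v\}$. It fixes $c$, so it fixes another one, say $c'$. Let $z=cc'$, an element of $K$ fixing $u$ and $v$. For $a\in R$, we have $a^z\in R$, and $a^z\neq a$ because $a^c\neq a^{c'}$ by Lemma~\ref{lemma:three}\eqref{three2}.

Let $E$ be the kernel of the action of $K$ on the cosets of $C$ in $K$. The cyclic group $C/E$ acts faithfully on the cosets other than $C$, of which there are at most three, so $|C:E|\leq 3$. As $E$ is cyclic and normal in $K$, its subgroups are normalised by $z$. For $a\in R$, the group $\Cent_E(a)$ thus centralises $a^z$ as well, and is trivial by~\eqref{eq:disjoint}. Hence $\Cent_C(a)$ embeds in $C/E$, so it is either trivial or the unique subgroup of $C$ of order $|C:E|$. By~\eqref{eq:disjoint}, it is non-trivial for at most one $a\in R$. All other elements of $R$ lie in $\Sigma$, by Step~2.

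\smallskip
By Step~3, we may assume that $R_1\subseteq\Sigma$. As $r=4$, Lemmas~\ref{lemma:count}\eqref{count1} and~\ref{lemma:three}\eqref{three2} show that
\begin{enumerate}
\item[(i)] each of the two neighbours of $w_1$ other than $v$ equals $u^a$ for exactly two elements $a\in R_1$, and
\item[(ii)] the four involutions $c^a$ with $a\in R_1$ are distinct.
\end{enumerate}

\smallskip
\noindent\emph{Step 4: there exists $x\in C$ such that $a^x=c^a$ for all $a\in\Sigma$.}

The map $a\mapsto c^a$ commutes with the action of $C$, so it sends $\Sigma$ onto a $C$-orbit $\Sigma'$. For $a\in R_1$, the involution $c^a\in\Sigma'$ reverses the edge $\{w_1,u^a\}$. By (i), (ii) and Lemma~\ref{lemma:three}\eqref{three1}, the group $\langle\Sigma'\rangle$ is vertex-transitive. The common stabiliser in $C$ of the points of $\Sigma'$ centralises this group and is therefore trivial. By Step~2, $\Sigma'=\Sigma$. Choose $a\in\Sigma$ and $x\in C$ with $a^x=c^a$. Conjugating this equation by the elements of the abelian group $C$ shows that it holds for every $a\in\Sigma$.

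\smallskip
We can now reach a contradiction. Fix $a\in R_1$. By (i), there are two elements $b\in R_1$ with $u^b\neq u^a$. For each of them, $ba$ fixes $v$ and $w_1$ and maps $u$ to $w_2$, so $d=c^{ba}$ lies in $R_2$. By (ii), the two choices of $b$ give different elements $d$, so by Step~3 we may choose $b$ with $d\in\Sigma$. Step~4 now yields
$$(cd)^x=cc^d=(cd)^2\qquad\text{and}\qquad (ab)^x=c^ac^b=(cd)^a.$$
By the first equation, $cd$ has odd order. By the second, so does $ab$. This is impossible, because $ab$ is a non-identity element of the stabiliser of the arc $(v,w_1)$, which is a $2$-group.
\end{proof}

\section{Proof of Proposition~\ref{prop:odd}}
Assume Hypothesis~\ref{hyp}. Let $g$ be a rotation, let $D=C\cap C^g$ and let $H=\Cent_G(D)$. Then $C\leq H$ and, by Lemma~\ref{lemma:rotation}, $H=H_v\langle c,c^g,c^{g^2}\rangle$. In particular, $H$ is generated by elements of order dividing $48$.

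Let $V\colon H\to C$ be the transfer of the identity map of $C$. Its image is abelian, and so has exponent dividing $48$. A generator $x$ of $D$ is central in $H$, so $V(x)=x^{|H:C|}$ by~\eqref{eq:transfer}. Hence $|D|\leq 48|H:C|\leq 48^2k$. On the other hand,
$$n^2/|D|=|CgC|\leq |G|\leq 48nk.$$
Thus $n\leq 48k|D|\leq 48^3k^2$, and $\Gamma$ has at most $(48k)^3$ vertices.\qed

\end{document}
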